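\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\softO}{\tilde O}
\newcommand{\calB}{\mathcal B}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newenvironment{algo}[2]
{\par\medskip\noindent\hrulefill\par\noindent\textbf{Algorithm #1:} \texttt{#2}\par\setlength{\parindent}{0pt}}
{\par\vspace{-1ex}\noindent\hrulefill\par\medskip}

\title{Diagonalization of $p$-adic matrices\\ in matrix multiplication time}
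\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a Las Vegas algorithm that diagonalizes an arbitrary $n\times n$ matrix over $\Zp$, known at precision $O(p^N)$, in $\softO(n^\omega N\log p+n^2\log^2p)$ bit operations. It returns the eigenvalues, the fields they generate, the eigenvectors and a block Schur form. All of these are exact for a matrix congruent to the input modulo $p^N$. Nothing is assumed about $p$, about ramification, or about the distances between eigenvalues. This solves the block Schur form problem of Kulkarni and Vaccon for every matrix, at a cost which is softly linear in the precision.
\end{abstract}

\section{Introduction}

Eigenvalues of $p$-adic matrices carry arithmetic information. Those of Frobenius give the zeta function of a curve \cite{Ked01}, and those of multiplication matrices give the solutions of a polynomial system \cite{Kul19}. Since the entries are known only at some precision $O(p^N)$, the input is really a ball of matrices. The best an algorithm can do is to return the exact answer for one matrix of that ball, for then every digit determined by the input is correct. One would like to achieve this for the price of a few matrix products with $N$ digits.

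The textbook method computes the characteristic polynomial $\chi_M$ and factors it. The difficulty is that $\chi_M$ spreads the information over many more digits than $M$. Take $N=2a$ and $M=p^aM_1$, where $M_1$ has distinct nonzero eigenvalues modulo $p$. The eigenvalues of $M$ are determined modulo $p^N$, yet $\chi_M \bmod p^N$ shows nothing but the trace. The determinant has valuation $nN/2$, and the discriminant has valuation about $n^2N/2$. Raising the working precision to $nN$ multiplies the cost of the linear algebra by $n$. In addition, the eigenvalues may lie in wildly ramified extensions of degree up to $n$, which have to be discovered along the way.

We show that neither phenomenon increases the cost by more than logarithmic factors.

\subsection*{Previous contributions}

Caruso, Roe and Vaccon \cite{CRV17} determined the optimal precision of $\chi_M$ and of the simple eigenvalues of $M$. To attain this precision for $\chi_M$, they lift $M$ to a possibly much higher precision and perform $\softO(n^3)$ operations there. They also give an algorithm with $\softO(n^\omega)$ field operations, whose loss of precision is not controlled.

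Kulkarni \cite{Kul19} adapted the $QR$ iteration to $\Qp$. Kulkarni and Vaccon then posed the following problem \cite[Problem~1.0.1]{KV20}. Given $M$ at precision $O(p^N)$, find $U$ and a \emph{block Schur form} $T$ with $MU=UT+O(p^N)$; this means that $T$ is block upper triangular and that its diagonal blocks have irreducible characteristic polynomials. They solve it in $O(n^3\log N)$ operations at precision $N$ when $\chi_M$ is squarefree and split modulo $p$. They also point out that the textbook method can need $nN$ digits.

Villard \cite{Vil26} recently computed characteristic polynomials over any commutative ring in $O(n^\omega)$ operations. This gives $\chi_M\bmod p^N$ in $\softO(n^\omega N\log p)$ bit operations, but $nN$ digits cost $\softO(n^{\omega+1}N\log p)$. The algorithm of Kaltofen and Villard \cite{KaVi05}, applied to an integer lift of $M$, lowers this exponent without reaching $\omega$. One must then still factor $\chi_M$. The cost of the Montes algorithm is governed by the valuation of the discriminant \cite{BNS13}, and the faster variant based on approximate roots needs a large residue characteristic \cite{PW22}.

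Over $\mathbb C$, Banks, Garza-Vargas, Kulkarni and Srivastava \cite{BGKS} obtained backward stable diagonalization in nearly matrix multiplication time. They perturb the matrix at random and then bisect its spectrum by lines. We follow the same overall plan. Bisection by lines has no direct analogue over $\Qp$, however, since a splitting must be stable under the Galois group.

\subsection*{The contribution of this paper}

For a monic polynomial $\varphi$, let $C_\varphi$ be the matrix of multiplication by $X$ modulo $\varphi$ in the basis $1,X,X^2,\dots$, and let $v$ denote the $p$-adic valuation.

\begin{theo}\label{thm:main}
There is a Las Vegas algorithm which, given $M\in M_n(\Zp)$ at precision $O(p^N)$ with $N\ge1$, returns
\begin{enumerate}
\item monic polynomials $\varphi_1,\dots,\varphi_t\in\Z[X]$, whose degrees sum to $n$, such that $L_i=\Qp[X]/\varphi_i$ is a field with ring of integers $\Zp[X]/\varphi_i$;
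\item polynomials $\lambda_i\in\Z[X]$ of degree less than $\deg\varphi_i$ such that $L_i=\Qp(\lambda_i)$;
\item integer matrices $U\in\GL_n(\Zp)$ and $R$, with $R$ upper triangular and $v(R^{-1})\ge-3N-O(\log n)$;
\end{enumerate}
such that, with $V=UR$ and $D=\diag\big(\lambda_1(C_{\varphi_1}),\dots,\lambda_t(C_{\varphi_t})\big)$,
\[
M':=VDV^{-1}\equiv M\pmod{p^N}.
\]
The integers in the output have $O(N+\log n)$ digits in base $p$. The expected cost is
\[
\softO\big(n^\omega N\log p+n^2\log^2p\big)\quad\text{bit operations.}
\]
\end{theo}

The eigenvalues of $M'$ are the $\lambda_i\in L_i$ and their conjugates. The matrix $T=RDR^{-1}=U^{-1}M'U$ is a block Schur form and $MU\equiv UT\pmod{p^N}$, so the theorem answers the problem of \cite{KV20}. The second term of the cost pays for factoring over finite fields. To our knowledge, no algorithm with exponent $\omega$ and softly linear dependence on $N$ was known for general $p$-adic matrices, even for the eigenvalues alone.

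The proof has three ingredients.
\begin{enumerate}
\item Proposition \ref{prop:smooth}: after a random perturbation by a multiple of $p^N$, all eigenvalue gaps and spectral projectors over $\overline\Q_p$ are controlled by $N+O(\log n)$.
\item Theorem \ref{thm:frob}: one can obtain $nN$ digits of the characteristic polynomial of a nearby matrix, and evaluate polynomials with large denominators at this matrix, in $\softO(n^\omega N\log p)$ bit operations.
\item Theorem \ref{thm:split}: from this polynomial one can either halve the spectrum or enlarge the known ramification index or residue degree, in a number of operations softly linear in $N$.
\end{enumerate}

\subsection*{Organization of the article}

Section \ref{sec:theory} studies conditioning. Section \ref{sec:frob} passes from a matrix to a polynomial and back. Section \ref{sec:split} works on the polynomial alone. Section \ref{sec:diag} proves Theorem \ref{thm:main} and draws the consequences for characteristic polynomials and eigenvectors.

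\subsection*{Notation}

We extend $v$ to $\overline\Q_p$, with $v(p)=1$. The valuation of a matrix or polynomial is the least valuation of its entries or coefficients, and $x\equiv y\pmod{p^c}$ means $v(x-y)\ge c$. A computation \emph{loses $\sigma$ digits} if inputs known modulo $p^c$ give its output modulo $p^{c-\sigma}$. Costs are in bit operations. Constants in $O(\cdot)$ are absolute, and $\softO$ hides powers of the logarithms of $n$, of the precision and of $\log p$. We assume $n\ge2$ in Theorem \ref{thm:main}, and fix $\omega\ge2$ such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ operations over every commutative ring.

We use the following standard facts.
\begin{itemize}
\item Over $\Z/p^c$, polynomial products, division by a monic polynomial, expansion in powers of a monic polynomial and Hensel lifting take softly linear time \cite{GG13}. A product of $m\times m$ polynomial matrices of degree less than $d$ costs $\softO(m^\omega dc\log p)$.
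\item Over $\Z/p^c$, a triangular form and the Smith form, with invertible transformation matrices, cost $\softO(n^\omega c\log p)$ \cite{Sto00}. In particular, if $v(A)$ and $v(A^{-1})$ are at least $-\sigma$, then $A$ can be inverted with a loss of $O(\sigma)$ digits.
\item A polynomial of degree $\ell$ over $\F_{p^f}$ can be factored in expected time $\softO(\ell^2f^2\log^2p)$. Its squarefree decomposition costs $\softO(\ell f\log p)$, plus $\softO(\ell f^2)$ for $p$-th roots when $p\le\ell$ \cite[Ch.~14]{GG13}.
\end{itemize}

\section{Theoretical study}\label{sec:theory}

\subsection{Distance to a hypersurface}

All our bounds on condition numbers come from one estimate. It plays the role of the tube volumes used by Demmel \cite{Dem88} over $\mathbb C$. Note that it excludes zeros in every extension of $\Qp$.

\begin{lem}\label{lem:tube}
Let $\Delta$ be a nonzero polynomial over $\Qp$ in $k$ variables, of degree at most $d$. Let $\tau\ge0$ be an integer and let $x$ be uniform in $\Zp^k$. With probability at least $1-kdp^{-\tau}$, there is no $z\in\overline\Q_p^{\,k}$ with $\Delta(z)=0$ and $v(z-x)>\tau$. This event depends only on $x\bmod p^{\tau+1}$.
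\end{lem}

\begin{proof}
Almost surely $\Delta(x)\ne0$. Let $\mu_i$ be the valuation of the polynomial
\[
\Delta(x_1,\dots,x_i,\,x_{i+1}+p^\tau T_{i+1},\dots,x_k+p^\tau T_k).
\]
Fix all coordinates of $x$ except $x_i$, and replace $x_i$ by a variable $X$ in this expression. Over an algebraic closure of $\Qp(T_{i+1},\dots,T_k)$, to which we extend the Gauss valuation, the result is $c\prod_\rho(X-\rho)$ with at most $d$ factors. Then
\[
\mu_i=v(c)+\sum_\rho v(x_i-\rho),\qquad \mu_{i-1}=v(c)+\sum_\rho\min\big(\tau,v(x_i-\rho)\big).
\]
Each condition $v(x_i-\rho)\ge\tau$ confines $x_i$ to one class modulo $p^\tau$. Hence $\mu_{i-1}\ne\mu_i$ has probability at most $dp^{-\tau}$. If $\mu_0=\mu_k$, the constant term of $\Delta(x+p^\tau T)$ has the least valuation among its coefficients, so this polynomial has no zero with $v(T)>0$. The last assertion is the ultrametric inequality.
\end{proof}

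\subsection{Separated matrices}

\begin{deftn}
Let $s\ge1$ be an integer. A matrix $Y\in M_n(\Qp)$ is \emph{$s$-separated} if its eigenvalues $\theta_1,\dots,\theta_n\in\overline\Q_p$ are integral, $v(\theta_i-\theta_j)\le s$ for $i\ne j$, and its spectral projectors satisfy $v(P_j(Y))\ge-s$.
\end{deftn}

In that case $g(Y)=\sum_jg(\theta_j)P_j(Y)$ has valuation at least $-s$ whenever all the $g(\theta_j)$ are integral.

\begin{prop}\label{prop:smooth}
Let $M\in M_n(\Zp)$ and let $E$ be uniform in $M_n(\Zp)$. With probability at least $1-n^4p^{-\tau}$, the matrix $M+p^NE$ is $(N+\tau)$-separated. The same holds if $E$ is a random integer matrix that is uniform modulo $p^{\tau+1}$.
\end{prop}

\begin{proof}
Put $M_0=M+p^NE$ and $s=N+\tau$. Apply Lemma \ref{lem:tube} to the discriminant of $\chi_{M_0}$, viewed as a polynomial in $E$. With the stated probability, no matrix $M_1$ over $\overline\Q_p$ with $v(M_1-M_0)>s$ has a multiple eigenvalue.

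We conclude as Wilkinson \cite{Wil72} does over $\mathbb C$. Work over the integers of a splitting field. Let $\theta$ be an eigenvalue, and complete a primitive eigenvector to a basis of the standard lattice. In this basis, $M_0$ and the projector of $\theta$ are
\[
\begin{pmatrix}\theta&b\\0&C\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&b(\theta-C)^{-1}\\0&0\end{pmatrix}.
\]
If $\theta-C$ had an elementary divisor of valuation greater than $s$, a change of $C$ of valuation greater than $s$ would make $\theta$ a multiple eigenvalue. Hence $v((\theta-C)^{-1})\ge-s$. This bounds the projector. It also bounds the eigenvalues $1/(\theta-\theta')$ of $(\theta-C)^{-1}$.
\end{proof}

\begin{lem}\label{lem:perturb}
Let $Y$ be $s$-separated, and let $Y'\in M_n(\Qp)$ satisfy $v(Y'-Y)\ge c>3s$. Then $Y'$ is $s$-separated, and its eigenvalues can be numbered so that
\[
v(\theta'_j-\theta_j)\ge c-s,\qquad v\big(P_j(Y')-P_j(Y)\big)\ge c-3s.
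\]
The bijection $\theta_j\mapsto\theta'_j$ commutes with the Galois action.
\end{lem}

\begin{proof}
Work in a splitting field of $\chi_Y$. Let the columns of $W$ be primitive eigenvectors of $Y$. Each $P_j(Y)$ is a column of $W$ times a row of $W^{-1}$, so $v(W^{-1})\ge-s$. Thus $W^{-1}Y'W=\diag(\theta_j)+E$ with $v(E)\ge c-s$. A vector $x$ with $x_j=1$ is an eigenvector of this matrix, with eigenvalue $\theta_j+(Ex)_j$, as soon as
\[
x_i=\frac{(Ex)_i}{\theta_j-\theta_i+(Ex)_j}\qquad(i\ne j).
\]
The right side is a contraction of the set where all $v(x_i)\ge c-2s$, so there is a solution in this set. Hence $Y'$ is diagonalized by $WS$ with $S\equiv I\pmod{p^{c-2s}}$, and the estimates follow. Since $\theta'_j$ is the unique eigenvalue of $Y'$ nearest to $\theta_j$, the bijection is Galois equivariant.
\end{proof}

\subsection{Krylov bases}

A \emph{shape} is a tuple $\delta=(d_1,\dots,d_m)$ of nonnegative integers with sum $n$, where $m\le n$. Let $e_1,\dots,e_n$ be the standard basis, and let $K_\delta(A)$ be the matrix with columns $A^ie_j$ for $j\le m$ and $0\le i<d_j$. The polynomial $\det K_\delta$ is nonzero when $d_1,\dots,d_m\ge1$, because a permutation matrix can run through the standard basis along these chains. Trailing zeros in $\delta$ play no role.

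\begin{lem}\label{lem:krylov}
Let $A\in M_n(\Zp)$. Suppose that $K_\delta$ is invertible at every point of $A+p^{\kappa+1}M_n(\Zp)$. Then $v(K_\delta(A)^{-1})\ge-\kappa h$, where $h=\max_jd_j$.
\end{lem}

\begin{proof}
Give the column $A^ie_j$ the \emph{time} $i+h-d_j$, so that all chains end at time $h-1$. Let $\Lambda_t$ be the intersection of $\Zp^n$ with the $\Qp$-span of the columns of time at most $t$. Let $F_t$ be the $\Zp$-span of the $e_j$ of time $t$. For $0\le t<h$ we have a map between free modules of equal rank,
\[
H_t:(\Lambda_{t-1}/\Lambda_{t-2})\oplus F_t\to\Lambda_t/\Lambda_{t-1},\qquad(x,y)\mapsto Ax+y.
\]

We claim that $p^\kappa$ kills its cokernel. Otherwise $H_t$ is congruent modulo $p^{\kappa+1}$ to a singular map. Since the $\Lambda_t$ are direct summands of $\Zp^n$, this map is realized by some $A'\equiv A$ that agrees with $A$ on $\Lambda_{t-2}$, together with vectors $e'_j\equiv e_j$ replacing the $e_j$ of time $t$; both congruences are modulo $p^{\kappa+1}$. The columns of time less than $t$ are unchanged, and those of time at most $t$ become dependent. Let $B\equiv I$ be the matrix with columns $e'_j$, where $e'_j=e_j$ for all other $j$. Then $K_\delta(B^{-1}A'B)$ is singular, a contradiction.

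So $p^\kappa\Lambda_t\subset\Lambda_{t-1}+A\Lambda_{t-1}+F_t$. By induction, $p^{(t+1)\kappa}\Lambda_t$ lies in the $\Zp$-span of the columns of time at most $t$. Take $t=h-1$.
\end{proof}

\section{From matrices to polynomials via Frobenius form}\label{sec:frob}

The goal of this section is the following result.

\begin{theo}\label{thm:frob}
Let $A\in M_n(\Zp)$, let $c\ge1$ be an integer, let $0<\eta\le1/2$, and put $c'=c+\log(n/\eta)$. There is an algorithm of cost $\softO(n^\omega c'\log p)$ whose output, with probability at least $1-\eta$, determines a matrix $\tilde A\in M_n(\Zp)$ with $\tilde A\equiv A\pmod{p^c}$ and allows each of the following tasks within the same cost.
\begin{enumerate}
\item[(i)] Compute $\chi_{\tilde A}$ modulo $p^\Pi$, for any $\Pi=\softO(nc')$.
\item[(ii)] Compute $g(\tilde A)$ modulo $p^c$, for any $g\in\Qp[X]$ of degree less than $n$ with $v(g)\ge-O(nc)$ and $v(g(\tilde A))\ge-c$. Only $\softO(nc')$ digits of the coefficients of $g$ are read.
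\end{enumerate}
\end{theo}

We repeatedly halve the number of Krylov chains and double their length, as in \cite{KG85,GJV03}. With $n/d$ chains of length $d$, we work with $\softO(dc')$ digits. A truncation order that grows with $d$ also appears in Villard's algorithm \cite{Vil26}, for a homotopy variable and in exact arithmetic. Here the digits gained at each level are not those of $A$. We interpret each rounding as a small change of the matrix, and regard the rounded data as exact from then on.

\subsection{Relation matrices}

Until \S\ref{ssec:frobproof}, $n\ge2$ is a power of $2$. For $d\in\{1,2,4,\dots,n/2\}$, $m=n/d$ and $0\le t\le d$, let $\delta(d,t)$ be the shape with $m/2$ entries $d+t$ followed by $m/2$ entries $d-t$. We fix a ball $\calB\subset M_n(\Zp)$, which is a coset of $p^{\kappa+1}M_n(\Zp)$ with $\kappa\ge1$, and assume:
\begin{equation}\label{eq:H}
\text{all the matrices $K_{\delta(d,t)}(A)$ are invertible, for all $A\in\calB$.}
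\end{equation}
Fix $d$ and put $\sigma=2d\kappa$. By Lemma \ref{lem:krylov}, $v(K_{\delta(d,t)}(A)^{-1})\ge-\sigma$ throughout $\calB$.

Let $A\in\calB$ and let $\delta=(d_j)$ be one of these shapes. Write $\varepsilon_j$ for the standard basis of $\Qp[X]^m$. A vector $g\in\Qp[X]^m$ \emph{represents} $\sum_jg_j(A)e_j\in\Qp^n$. There is a unique $r$ with $\deg r_j<d_j$ for all $j$ that represents the same vector as $g$; we call it the \emph{remainder} of $g$. The \emph{relation matrix} $R_\delta(A)$ has as its $j$-th column $X^{d_j}\varepsilon_j$ minus the remainder of $X^{d_j}\varepsilon_j$.

Say that a polynomial matrix $R$ \emph{has shape} $\delta$ if row $j$ of $R-\diag(X^{d_j})$ has degree less than $d_j$ for all $j$. Then $R_\delta(A)$ is the only matrix of shape $\delta$ whose columns represent $0$. We abbreviate $R_t=R_{\delta(d,t)}$ and $Q_{t,t'}=R_t^{-1}R_{t'}$ for $t<t'\le d$. We write $R^{(d)}$ for the relation matrix of shape $(d,\dots,d)$. Thus $R^{(1)}(A)=X-A$ and $R^{(n)}(A)=\chi_A$.

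\begin{lem}\label{lem:relation}
Let $A\in\calB$.
\begin{enumerate}
\item[(a)] The matrices $R_t(A)$ and $Q_{t,t'}(A)$ and, for $t<d$, the quotient and remainder of any $X^i\varepsilon_j$ by $R_t(A)$, are polynomial and have valuation at least $-2\sigma$. Replacing $A$ by $A'\in\calB$ changes them by terms of valuation at least $v(A-A')-O(\sigma)$.
\item[(b)] Let $\delta$ be $\delta(d,t)$ with $t<d$, or $(2d,\dots,2d)$. If $\hat R$ has shape $\delta$ and $v(\hat R-R_\delta(A))\ge\Pi$, then $\hat R=R_\delta(\hat A)$ for a matrix $\hat A$ with $v(\hat A-A)\ge\Pi-\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $K=K_\delta(A)$. The coefficients of the remainder $r_i$ of $X^i\varepsilon_j$ are the entries of $K^{-1}A^ie_j$. Suppose that $\delta$ has no zero entry, and let the $l$-th entry of $z_i\in\Qp^m$ be the coefficient of $X^{d_l-1}$ in the $l$-th entry of $r_i$. Then $Xr_i=r_{i+1}+R_\delta z_i$, whence
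\[
X^i\varepsilon_j=r_i+R_\delta\sum_{i'<i}z_{i'}X^{i-1-i'}.
\]
So the coefficients of the quotient are also entries of matrices $K^{-1}A^{i'}$. These have valuation at least $-\sigma$. The identity $K^{-1}-K'^{-1}=K^{-1}(K'-K)K'^{-1}$ shows that they change by terms of valuation at least $v(A-A')-2\sigma$. Finally, $Q_{t,t'}$ is the quotient of $R_{t'}$ by $R_t$, with remainder zero. This proves (a).

For (b), let $\Delta$ be the $n\times n$ matrix which, at the position of the last vector of the $j$-th chain, has as its column the coefficients of the $j$-th column of $R_\delta(A)-\hat R$, and which is zero elsewhere. Put $\hat A=A+K\Delta K^{-1}$. Then $K_\delta(\hat A)=K$, and the columns of $\hat R$ represent $0$ for $\hat A$.
\end{proof}

\subsection{A stable Euclidean algorithm}

The passage from $R_t$ to $R_{t+1}$ is one step of a matrix Euclidean algorithm, as in \cite[\S3]{KaVi05}. Put $b=d-t\ge1$, and write the lower block row of $R_t$ as
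\[
\big(C_1X^{b-1}+C_2X^{b-2}+\cdots\ \big|\ IX^b+D_1X^{b-1}+\cdots\big),
\]
where coefficients of negative powers of $X$ are zero. The matrix $C_1$ is invertible. Otherwise a nonzero combination of the first $m/2$ columns of $R_t$ would be a linear relation between the columns of $K_{\delta(d,t+1)}$. We have
\begin{equation}\label{eq:step}
Q_{t,t+1}=\begin{pmatrix}X-C_1^{-1}(C_2-D_1C_1)&C_1^{-1}\\-C_1&0\end{pmatrix},
\end{equation}
because the product of $R_t$ by the right side has shape $\delta(d,t+1)$ and its columns represent $0$. In particular, $\deg Q_{t,t+k}\le k$.

We group these steps as in the half-gcd algorithm. All coefficients are rounded modulo $p^\Pi$.

\begin{algo}{1}{Euclid}
\textbf{Input:} $R=R_t(A)$ for some $A\in\calB$, and a power of two $k\le d-t$.

1. If $k=1$, return the matrix \eqref{eq:step}.

2. $Q':=\texttt{Euclid}(R,k/2)$.

3. $R':=RQ'$, with the coefficients prescribed by the shape $\delta(d,t+k/2)$ reset to $0$ or $1$.

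4. $Q'':=\texttt{Euclid}(R',k/2)$.

5. Return $Q'Q''$.
\end{algo}

\begin{prop}\label{prop:euclid}
Suppose that $\Pi\ge C\sigma\log(2n)$ for a large enough constant $C$. Then Algorithm~1 computes $Q_{t,t+k}(A)$ modulo $p^{\Pi-O(\sigma\log2k)}$ at cost $\softO(m^\omega k\Pi\log p)$.
\end{prop}

\begin{proof}
Let $L(k)$ bound the number of digits lost, uniformly in $t$ and $A\in\calB$. By Lemma \ref{lem:relation}(a), $L(1)=O(\sigma)$. In Step 3,
\[
v\big(R'-R_{t+k/2}(A)\big)\ge\Pi-L(k/2)-O(\sigma).
\]
By Lemma \ref{lem:relation}(b), $R'$ is exactly $R_{t+k/2}(A')$ for a matrix $A'$ with $v(A'-A)\ge\Pi-L(k/2)-O(\sigma)$. This exceeds $\kappa$, so $A'\in\calB$ and the second call has a valid input.

The error on $Q''$ is the sum of two terms. The first is $Q''-Q_{t+k/2,t+k}(A')$, of valuation at least $\Pi-L(k/2)$. The second is $Q_{t+k/2,t+k}(A')-Q_{t+k/2,t+k}(A)$, of valuation at least $\Pi-L(k/2)-O(\sigma)$. The ultrametric inequality gives $L(k)\le L(k/2)+O(\sigma)$: the losses of the two recursive calls do not add up.

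By induction, the output has degree at most $k$ and depends only on the coefficients of degree at least $b-2k$ in the lower block row of $R$. So only $O(k)$ coefficients of $R'$ need to be computed. The work outside the recursive calls is $\softO(m^\omega k\Pi\log p)$, and the cost bound follows.
\end{proof}

\subsection{Descent and ascent}

\begin{prop}\label{prop:descent}
Assume \eqref{eq:H}. From a matrix of $\calB$ one can compute, at cost $\softO(n^\omega\kappa\log p)$, the exact characteristic polynomial of some $\tilde A\in\calB$. If $\deg g<n$ and $v(g(\tilde A))\ge-\kappa$, then $g(\tilde A)\bmod p^\kappa$ can be computed at the same cost from $\softO(n\kappa)$ digits of $g$.
\end{prop}

\begin{proof}
Put $\tau_d=d\kappa\log(2n)$. At level $d$ we work modulo $p^{C\tau_d}$, for a large constant $C$. The constants in the losses $O(\tau_d)$ below do not depend on $C$.

\emph{Descent.} Let $A_1\in\calB$ be the input, truncated to $\kappa+1$ digits. Suppose that we hold $R^{(d)}(A_d)$ exactly, with $A_d\in\calB$. Algorithm 1 with $t=0$ and $k=d$, followed by one product, gives an approximation of
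\[
R_{\delta(d,d)}(A_d)=\begin{pmatrix}R^{(2d)}(A_d)&-S_d(A_d)\\0&I\end{pmatrix}
\]
with a loss of $O(\tau_d)$ digits. The block $S_d$, of degree less than $2d$, expresses $e_{m/2+1},\dots,e_m$ in terms of $e_1,\dots,e_{m/2}$; we store it. We reset the prescribed coefficients of the upper left block. By Lemma \ref{lem:relation}(b), this block is then exactly $R^{(2d)}(A_{2d})$ for a matrix $A_{2d}$ with
\[
v(A_{2d}-A_d)\ge(C-O(1))\tau_d.
\]
Thus $A_{2d}\in\calB$. We end with $R^{(n)}(A_n)=\chi_{A_n}$, and we put $\tilde A=A_n$. Since $\tau_d$ increases with $d$, we have $v(\tilde A-A_d)\ge(C-O(1))\tau_d$ for every $d$. By Lemma \ref{lem:relation}(a), the stored matrices equal $R^{(d)}(\tilde A)$ and $S_d(\tilde A)$ modulo $p^{(C-O(1))\tau_d}$.

\emph{Ascent.} Let $E_d$ be the $m\times m$ matrix of degree less than $d$ whose columns represent, for $\tilde A$, the vectors $g(\tilde A)e_1,\dots,g(\tilde A)e_m$. Then $E_n=g$ and $E_1=g(\tilde A)$. Lemma \ref{lem:krylov} gives $v(E_d)\ge-(d+1)\kappa$. Because $g(\tilde A)$ commutes with $\tilde A$, the matrix $E_d$ is the remainder of
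\[
\begin{pmatrix}E_{2d}&E_{2d}S_d(\tilde A)\\0&0\end{pmatrix}
\]
modulo $R^{(d)}(\tilde A)$. The dividend has degree less than $4d$. We perform the division by Newton inversion of the reversal of $R^{(d)}$. The coefficients of the inverse series are coefficients of quotients, which Lemma \ref{lem:relation}(a) bounds. So each of the $O(\log 2d)$ Newton steps loses $O(\sigma)$ digits, and the passage from $E_{2d}$ to $E_d$ loses $O(\tau_d)$ digits.

Now $\tau_{2d}=2\tau_d$. Choose a large constant $C'$, and then $C$ much larger than $C'$. If $E_{2d}$ is known modulo $p^{C'\tau_{2d}}$, then $E_d$ is obtained modulo $p^{C'\tau_d}$. By induction we get $E_1$ modulo $p^\kappa$.

In both directions, level $d$ costs $\softO((n/d)^\omega\cdot d\cdot d\kappa\log p)$. This is $\softO(n^\omega\kappa\log p)$, since $\omega\ge2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:frob}}\label{ssec:frobproof}

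Let $n'\ge2$ be the least power of $2$ with $n'\ge n$. Put $A'=(pA\oplus I_{n'-n})+p^{2c}E$, with $E$ random. There are at most $2n'$ shapes $\delta(d,t)$, and each $\det K_\delta$ has degree at most $n'^2$. We apply Lemma \ref{lem:tube} to the product of these determinants. With probability at least $1-\eta$, the ball around $A'$ satisfies \eqref{eq:H} for some $\kappa=2c+O(\log(n/\eta))$. Proposition \ref{prop:descent} then gives $F=\chi_{\tilde A'}$, with $\tilde A'\equiv pA\oplus I\pmod{p^{2c}}$.

Let $J=I_n\oplus0$. The iteration $h\mapsto3h^2-2h^3$, started at $I-\tilde A'$, converges to an idempotent $J'\in\Zp[\tilde A']$. Started at $I-(pA\oplus I)$, it converges to $J$. Hence $J'\equiv J\pmod{p^{2c}}$. The matrix $S=J'J+(I-J')(I-J)$ is congruent to $I$ modulo $p^{2c}$ and satisfies $J'S=SJ$. Therefore
\[
S^{-1}\tilde A'S=p\tilde A\oplus B,\qquad\text{with }\tilde A\equiv A\pmod{p^c}\text{ and }B\equiv I\pmod p.
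\]

The factorization $F=\chi_{p\tilde A}\,\chi_B$ is the Hensel lift of $X^n(X-1)^{n'-n}$. It can be computed to any precision $\Pi$ at cost $\softO(n\Pi\log p)$, which proves (i). For (ii), use the lifted B\'ezout relation to compute $g'$ of degree less than $n'$ with $g'\equiv g(X/p)$ modulo $\chi_{p\tilde A}$ and $g'\equiv0$ modulo $\chi_B$. Then
\[
g'(\tilde A')=S\big(g(\tilde A)\oplus0\big)S^{-1}\equiv g(\tilde A)\oplus0\pmod{p^c}.
\]
This matrix has valuation at least $-c$, so Proposition \ref{prop:descent} computes it. \qed

\section{Splitting the spectrum via key polynomials}\label{sec:split}

In this section, $G\in\Zp[X]$ is monic of degree $n$, and its roots satisfy $v(\theta_i-\theta_j)\le s$ for $i\ne j$. We put $H=s+\lceil\log_2n\rceil+2$.

\begin{deftn}
A \emph{label} of a Galois stable family of $n$ integral elements $\theta_j\in\overline\Q_p$ is one of the following.
\begin{itemize}
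\item An integer $f\ge1$ such that the residue of each $\theta_j$ has degree at least $f$ over $\F_p$.
\item A pair $(\nu,e)$, with $\nu\in\Z[X]$ monic and irreducible modulo $p$, and $e\ge1$ an integer, such that $v(\nu(\theta_j))=1/e$ for all $j$. It is \emph{final} if $e\deg\nu=n$.
\end{itemize}
The \emph{improvements} of a label are
\[
f\to(\nu,1)\ \text{ with }\deg\nu\ge f,\qquad(\nu,e)\to(\nu,e')\ \text{ with }e'\ge2e,\qquad(\nu,e)\to2\deg\nu.
\]
\end{deftn}

For a label $(\nu,e)$, the integer $e\deg\nu$ divides the degree of each $\theta_j$ over $\Qp$. So a family with a final label is a single Galois orbit. Since $e$, $f$ and $\deg\nu$ are at most $n$, a chain of improvements has length $O(\log^22n)$. A label remains valid when the $\theta_j$ are changed modulo $p^2$.

\begin{theo}\label{thm:split}
Let the roots of $G$ carry a label which is not final, and let $\Pi\ge nH$. From $\softO(\Pi)$ digits of $G$, one can find a partition of the roots into at most five Galois stable parts and compute, for each part $J$:
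\begin{enumerate}
\item[(i)] modulo $p^\Pi$, the polynomial $\epsilon_J\in\Qp[X]$ of degree less than $n$ which is $1$ on $J$ and $0$ at the other roots;
\item[(ii)] modulo $p^\Pi$, a polynomial $g_J\in\Qp[X]$ of degree less than $n$ which is integral on $J$ and $0$ at the other roots;
\item[(iii)] a label of the family $(g_J(\theta))_{\theta\in J}$, which improves the given label unless $|J|\le n/2$.
\end{enumerate}
The expected cost is $\softO(n\Pi\log p+n^\omega\log p+n^2\log^2p)$.
\end{theo}

The polygons and residual polynomials below are those of Ore, MacLane and Montes \cite{Mac36,GMN12}; we prove the two facts that we need. Replacing $X$ by a better element $g_J$ is the principle of the Round Four algorithm \cite{FPR02}. It spares us towers of valuations, and Theorem \ref{thm:frob} will make it affordable.

\subsection{Polygons and residual polynomials}

Fix a label $(\nu,e)$ which is not final. Put $f=\deg\nu$, $m=ef$, $\ell=n/m\ge2$ and $\F=\F_p[X]/\nu$. Let $\Omega$ be the set of integral $x\in\overline\Q_p$ with $v(\nu(x))=1/e$. At a point $x\in\Omega$, we embed $\F$ in the residue field by $X\mapsto\bar x$. We lift elements of $\F$ to polynomials of degree less than $f$. For $\gamma\in\frac1e\Z$, let $\pi_\gamma=p^i\nu^j$, with $0\le j<e$, be the monomial that has valuation $\gamma$ on $\Omega$.

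A polynomial $A$ of degree less than $m$ can be written $\sum_{j<e}a_j\nu^j$ with $\deg a_j<f$. Its valuation at every point of $\Omega$ equals
\[
w(A)=\min_j\big(v(a_j)+j/e\big),\qquad\text{and}\qquad\lfloor w(A)\rfloor=v(A).
\]
A \emph{key polynomial} is a polynomial $\varphi=\nu^e+pa$ with $\deg a<m$ and $w(a)=0$. If $x$ is integral and $v(\varphi(x))>1$, then $x\in\Omega$ and $\nu(x)^e/p$ has residue $-\bar a\in\F^\times$. In particular the roots of $\varphi$ lie in $\Omega$. So $\varphi$ is irreducible, and the formula for $w$ shows that $\Zp[X]/\varphi$ is the ring of integers of $\Qp[X]/\varphi$.

For a key polynomial $\varphi$ and a real number $\gamma\ge1$, write $G=\sum_{k=0}^\ell A_k\varphi^k$ with $\deg A_k<m$, and put
\[
\mu_\gamma=\min_k\big(w(A_k)+k\gamma\big),\qquad D(\varphi,\gamma)=\{x\in\Omega:v(\varphi(x))\ge\gamma\}.
\]

\begin{lem}\label{lem:polygon}
We have $m\mu_\gamma=\sum_j\min\big(\gamma,v(\varphi(\theta_j))\big)$. The least index $k$ attaining $\mu_\gamma$ is $1/m$ times the number of roots with $v(\varphi(\theta_j))>\gamma$. For $\gamma>1$, the greatest such index is $1/m$ times the number of roots in $D(\varphi,\gamma)$.
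\end{lem}

\begin{proof}
Let $\gamma>1$ be rational and let $v(z)=\gamma$. The $m$ solutions $x$ of $\varphi(x)=z$ lie in $\Omega$, and
\[
\prod_j\big(\varphi(\theta_j)-z\big)=\pm\prod_xG(x).
\]
For all but finitely many $\gamma$, no $v(\varphi(\theta_j))$ equals $\gamma$ and a single index attains $\mu_\gamma$. Taking valuations then gives the formula, which extends to all $\gamma\ge1$ by continuity. The other assertions follow by taking right and left derivatives.
\end{proof}

Now let $\gamma\in\frac1e\Z$ with $\gamma\ge1$. On $D(\varphi,\gamma)$, the residue of $A_k\pi_\gamma^k/\pi_{\mu_\gamma}$ is given by a fixed element $r_k\in\F$. Indeed, for $\gamma>1$ the residue of $\nu^e/p$ is fixed, and for $\gamma=1$ we have $\pi_\gamma=p$ and $\pi_{\mu_\gamma}=p^\ell$. Moreover $r_k\ne0$ exactly when $k$ attains $\mu_\gamma$. The \emph{residual polynomial} of $(\varphi,\gamma)$ is $\rho=\sum_kr_kT^k\in\F[T]$.

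\begin{lem}\label{lem:residual}
If $\theta_j\in D(\varphi,\gamma)$, then the residue of $(\varphi/\pi_\gamma)(\theta_j)$ is a root of $\rho$. For $b\in\F$, let $n_b$ be the number of roots of $G$ at which this residue is $b$. If $\varphi-b\pi_\gamma$ is a key polynomial, then $n_b$ is $m$ times the multiplicity of $b$ in $\rho$. Otherwise $n_b=0$.
\end{lem}

\begin{proof}
Put $y=\varphi/\pi_\gamma$. By construction,
\begin{equation}\label{eq:residual}
\overline{(G/\pi_{\mu_\gamma})(x)}=\rho\big(\overline{y(x)}\big)\qquad\text{for all }x\in D(\varphi,\gamma).
\end{equation}
This gives the first assertion. For integral $z$ outside finitely many residue classes, the solutions of $\varphi=z\pi_\gamma$ lie in $D(\varphi,\gamma)$. So $\overline{y(x)}$ takes infinitely many values, and \eqref{eq:residual} characterizes $\rho$.

Suppose that $\varphi'=\varphi-b\pi_\gamma$ is a key polynomial. It has the same set $D$ and, by Lemma \ref{lem:polygon}, the same $\mu_\gamma$. Its residual polynomial is therefore $\rho(T+b)$. By Lemma \ref{lem:polygon}, the order of $\rho(T+b)$ at $0$ is $1/m$ times the number of roots with $v(\varphi'(\theta_j))>\gamma$, which is $n_b$.

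If $\varphi'$ is not a key polynomial, then $\gamma=1$ and $\varphi'=\nu^e+pa'$ with $w(a')>0$. In that case $\varphi'$ has valuation exactly $1$ on $\Omega$, so $n_b=0$.
\end{proof}

\subsection{Following the majority}

\begin{algo}{2}{Majority walk}
\textbf{Input:} $G$ with a label $(\nu,e)$ which is not final.

0. $\varphi:=(\nu^e+p)\bmod p^2$ and $\gamma:=1$.

1. Compute the residual polynomial of $(\varphi,\gamma)$.

2. If $n_b\le n/2$ for all $b\in\F$, return $(\varphi,\gamma)$. \hfill(\emph{residual case})

3. $\varphi:=\varphi-b\pi_\gamma$, where $n_b>n/2$.

4. If $D(\varphi,\gamma+1/e)$ contains at most $n/2$ roots, return $(\varphi,\gamma)$. \hfill(\emph{ramified case})

5. $\gamma:=\gamma+1/e$, and go to Step 1.
\end{algo}

Throughout the walk, $\varphi$ is a key polynomial and $D(\varphi,\gamma)$ contains more than $n/2$ roots. A direct implementation would be quadratic in $H$. We avoid this by divide and conquer on the precision, as is done for root finding in \cite{BLQ13,NRS17}.

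\begin{prop}\label{prop:walk}
Algorithm 2 stops with $\gamma<H-1$. It can be implemented at cost $\softO(n^2H\log p)$, reading $O(\ell H)$ digits of $G$.
\end{prop}

\begin{proof}
\emph{Termination.} More than $n/2\ge m$ roots lie in $D(\varphi,\gamma)$. So two of them, $\theta_i$ and $\theta_j$, have a common nearest root $\alpha$ of $\varphi$. For the other roots $\alpha'$ of $\varphi$ we have $v(\theta_i-\alpha')\le v(\alpha-\alpha')$. Hence $v(\theta_i-\alpha)\ge\gamma-v(\varphi'(\alpha))$, where $\varphi'$ is now the derivative, and likewise for $\theta_j$. The element $\varphi'(\alpha)$ generates the different of $\Qp(\alpha)$, whose valuation is less than $1+v(e)$ \cite[Ch.~III, \S6]{Ser79}. Therefore $s\ge v(\theta_i-\theta_j)>\gamma-1-\log_2n$.

\emph{Representation.} Suppose that the walk has reached an integer $\gamma=\beta$. Put $Z=\varphi/p^\beta$, and consider the ring
\[
\mathcal O=\Zp[X,Z]/(\varphi-p^\beta Z),\qquad\text{with basis }X^iZ^k\quad(i<m,\ k\ge0).
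\]
The element $G_\beta=p^{-\lfloor\mu_\beta\rfloor}G$ is primitive in $\mathcal O$ and has degree $\ell$ in $Z$. To multiply in $\mathcal O$, we multiply bivariate polynomials, divide each coefficient of $Z^k$ by $\varphi$, and carry $p^\beta$ times the quotient to $Z^{k+1}$. This takes softly linear time and involves no division by $p$.

Replacing $\varphi$ by $\varphi-p^\beta a$, with $a\in\Zp[X]$ of degree less than $m$, changes neither $\mathcal O$ nor $\mu_\beta$. It replaces $Z$ by $Z'=Z-a$. We rewrite $G_\beta$ in the new basis by evaluating it at $Z'+a$ by divide and conquer. Modulo $p^c$, this \emph{shift} costs $\softO(nc\log p)$.

\emph{Recursion.} Let $h$ be a power of $2$. We claim that the part of the walk with $\beta\le\gamma<\beta+h$ can be carried out from the values of $G_\beta$, $\varphi$ and $p^\beta$ modulo $p^{\ell h+2}$. We return the total change of $\varphi$, divided by $p^\beta$, only modulo $p^h$. This is harmless: a change of $\varphi$ by a multiple of $p^{\beta+h}$ affects neither the stopping conditions in this range nor the set $D(\varphi,\beta+h)$.

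First let $h=1$. Write $G_\beta=\sum\hat A_kZ^k$ for the current $\varphi$. For $\beta\le\gamma\le\beta+1$,
\[
\min_k\big(w(\hat A_k)+k(\gamma-\beta)\big)=\mu_\gamma-\lfloor\mu_\beta\rfloor<\ell+1.
\]
So the $\hat A_k$ modulo $p^{\ell+2}$ determine the indices attaining $\mu_\gamma$ and the residual polynomial. By Lemmas \ref{lem:polygon} and \ref{lem:residual}, they decide Steps 2 and 4. A root of multiplicity greater than $\ell/2$ is read off a squarefree decomposition, and Step 3 is a shift. There are at most $e$ iterations, each of cost $\softO(n\ell\log p+\ell f^2)$. As $n=ef\ell$, the total is $\softO(n^2\log p)$.

For $h>1$, run the first half of the range on the data reduced modulo $p^{\ell h/2+2}$. If the walk has not stopped, apply the resulting shift modulo $p^{\ell h+2}$, substitute $p^{h/2}Z$ for $Z$, and divide by the content. This yields $G_{\beta+h/2}$. The content has valuation $\lfloor\mu_{\beta+h/2}\rfloor-\lfloor\mu_\beta\rfloor\le\ell h/2$, so the result is known modulo $p^{\ell h/2+2}$. This is enough to run the second half, and the claim is proved.

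The cost satisfies $\mathcal C(h)\le2\,\mathcal C(h/2)+\softO(n\ell h\log p)$. Apply this with $\beta=1$ and $H\le h<2H$.
\end{proof}

\subsection{Idempotents}\label{ssec:idem}

We compute in $\Qp[X]/G$. By Lagrange interpolation, an element whose values at the roots have valuation at least $-\sigma$ has coefficients of valuation at least $-\sigma-ns$. All elements below satisfy this with $\sigma=O(nH)$, so a product loses $O(nH)$ digits. Only polylogarithmically many products are performed. Working with $\softO(\Pi)$ digits therefore suffices, and the cost is $\softO(n\Pi\log p)$.

Suppose that $h$ is integral at all roots, with residue $1$ on $J$ and $0$ at the other roots. The iteration $h\mapsto3h^2-2h^3$ at least doubles the valuation of the values of $h-\epsilon_J$. This valuation is at least $1/n$ at the start. So $O(\log n\Pi)$ steps give $\epsilon_J$ modulo $p^\Pi$.

Let $\varphi$ be a key polynomial and let $A\ne0$ have degree less than $m$. Put $A^*=r\pi_{-w(A)}$, where $r$ lifts the element of $\F^\times$ for which $AA^*$ has residue $1$ at the points with $v(\varphi)>1$. Then $\deg A^*<m$, and $A^*$ has valuation $-w(A)$ on all of $\Omega$.

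\begin{lem}\label{lem:threshold}
Let $1<\gamma\le H$, and suppose that a single index $k_0$ attains $\mu_\gamma$. Then
\[
h=A_{k_0}^*\sum_{k\ge k_0}A_k\varphi^{k-k_0}
\]
has residue $1$ at the roots with $v(\varphi(\theta_j))>\gamma$, and residue $0$ at the other roots.
\end{lem}

\begin{proof}
By Lemma \ref{lem:polygon}, no root has $v(\varphi(\theta_j))=\gamma$. If $v(\varphi(\theta_j))>\gamma$, the terms with $k>k_0$ have valuation greater than $w(A_{k_0})$. If $v(\varphi(\theta_j))<\gamma$, the equation $G(\theta_j)=0$ shows that the sum equals $-\sum_{k<k_0}A_k\varphi^{k-k_0}$ at $\theta_j$. Each of these terms has valuation greater than $w(A_k)+(k-k_0)\gamma$, which exceeds $w(A_{k_0})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:split}}

Call a set of roots \emph{small} if it has at most $n/2$ elements. For a small part $J$, we take $g_J=X\epsilon_J$ with label $1$. Disjoint small sets can always be merged into at most three small sets: as long as there are four or more, merge the two smallest. Empty parts are discarded.

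\smallskip\emph{The label is an integer.} Factor $G$ modulo $p$, and sort the roots by the factor that their residue satisfies. For any union of classes, a B\'ezout relation modulo $p$ starts the iteration of \S\ref{ssec:idem}. If all classes are small, merge them into at most three parts.

Otherwise let $J$ be the large class, with factor $\nu$ of degree $f$; its complement is small. On $J$ we have $v(\nu(\theta_j))\ge f/n$. Newton's method, started at $X$, finds a root $\zeta$ of $\nu$ in $(\Z/p^2)[X]/\nu^{\lceil2n/f\rceil}$ at cost $\softO(n^2\log p)$. Thus $v(\nu(\zeta))\ge2$ on $J$. Since $\nu'(\zeta)$ is a unit there, $g_J=(\zeta+p)\epsilon_J$ has label $(\nu,1)$.

\smallskip
If the label is a pair $(\nu,e)$, we run Algorithm 2 and expand $G$ in powers of the resulting $\varphi$.

\smallskip\emph{The ramified case.} Let $\gamma^*$ be the largest number such that $D(\varphi,\gamma^*)$ contains more than $n/2$ roots. It is read off by Lemma \ref{lem:polygon}, and $\gamma<\gamma^*<\gamma+1/e$. Split the roots according as $v(\varphi(\theta_j))$ is less than, equal to or greater than $\gamma^*$. Lemma \ref{lem:threshold}, applied just below and just above $\gamma^*$, gives the idempotents. The first and last parts are small. Let $J$ be the middle part.

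The numbers $1/e$ and $\gamma^*$ generate a group $\frac1{e'}\Z$ with $e'\ge2e$. Moreover $e'f\le n$, because $e'$ divides the ramification index of any root in $J$. Choose $0<i<e'/e$ with $i\gamma^*\equiv1/e'$ modulo $\frac1e\Z$. The polynomial $\varpi=\varphi^i\,\pi_{1/e'-i\gamma^*}$ has degree at most $n$ and has valuation $1/e'$ on $J$. Since $1/e'<1/e$ and $\nu'(\theta_j)$ is a unit, Taylor's formula gives $v(\nu(X+\varpi))=1/e'$ on $J$. So $g_J=(X+\varpi)\epsilon_J$ has label $(\nu,e')$.

\smallskip\emph{The residual case.} The roots outside $D(\varphi,\gamma)$ form a small part, which is empty if $\gamma=1$. Lemma \ref{lem:threshold}, applied just below $\gamma$ when $\gamma>1$, gives the idempotent $\epsilon$ of the roots inside. The polynomial $y=\varphi\,\pi_\gamma^*$ has degree less than $2m$, and it has the same residues as $\varphi/\pi_\gamma$ on $D(\varphi,\gamma)$.

Factor $\rho$ over $\F$. By Lemma \ref{lem:residual}, the roots in $D(\varphi,\gamma)$ fall into classes indexed by the irreducible factors $\psi$ of $\rho$. The classes of the linear factors have known sizes $n_b\le n/2$, and we merge them into at most three small parts. The classes of the nonlinear factors together form a last part $J$. For each part, the Chinese remainder theorem gives $h\in\F[T]$, of degree less than $\ell$, which is $1$ modulo the factors of that part and $0$ modulo the others. Lift $h$ to $h(X,T)$. Then $h(X,y)\,\epsilon$ starts the iteration of \S\ref{ssec:idem}. The polynomial $h(X,y)$ has degree $O(n)$, and it is computed by divide and conquer in softly linear time.

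For each nonlinear $\psi$, draw random elements of the field $\F[T]/\psi$ until one generates it over $\F_p$. Each draw succeeds with probability at least $1/2$. The tests are rank computations, of total expected cost $\softO(n^\omega\log p)$. Combine these generators into $b\in\F[T]$ by Chinese remaindering, and put $g_J=b(X,y)\epsilon_J$. At a root in the class of $\psi$, the residue of $g_J$ has degree $f\deg\psi\ge2f$. So $g_J$ has label $2f$.

\smallskip
The factorizations over finite fields cost $\softO(n^2\log^2p)$. Adding the costs of Proposition \ref{prop:walk} and \S\ref{ssec:idem} completes the proof. \qed

\section{Diagonalization}\label{sec:diag}

\subsection{The algorithm}

Put $\tau=\lceil C\log n\rceil$ for a large constant $C$, and $s_0=N+\tau$. The algorithm first replaces $M$ by a random lift $M_0$, which we assume to be $s_0$-separated. It then builds a tree. A \emph{node} of this tree consists of:
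\begin{itemize}
\item a basis $Z\in M_{n\times r}(\Zp)$ of $W\cap\Zp^n$, where $W$ is an $M_0$-stable subspace of dimension $r$;
\item an $s$-separated matrix $Y\in M_r(\Qp)$, with the same spectral projectors as the matrix of $M_0|_W$ in the basis $Z$;
\item a label of the eigenvalues of $Y$.
\end{itemize}
The matrices $Z$ and $Y$ are exact objects, which we know modulo $p^c$. The integers $s$ and $c$ depend on the depth of the node. The projectors of $Y$ are restrictions of those of $M_0$, so they always have valuation at least $-s_0$.

\begin{algo}{3}{Diagonalization}
\textbf{Input:} $M\in M_n(\Zp)$ at precision $O(p^N)$.

0. $M_0:=M+p^NE$, with $E$ uniform modulo $p^{\tau+1}$. Create the node $(I_n,M_0)$ with label $1$.

1. \textbf{While} some leaf $(Z,Y)$ has a label which is not final:

2. \quad Apply Theorem \ref{thm:frob} to $p^sY$, to get $G=\chi_{\tilde Y}$ for some $\tilde Y\equiv Y\pmod{p^c}$.

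3. \quad Apply Theorem \ref{thm:split} to $G$. Add $p^2uX\epsilon_J$ to each $g_J$, with $u$ uniform in $\{0,\dots,p^\tau-1\}$.

4. \quad For each part $J$, compute $\epsilon_J(\tilde Y)$ and $g_J(\tilde Y)$ by Theorem \ref{thm:frob}.

5. \quad For each part $J$, create a child by restricting $g_J(\tilde Y)$ to the image of $\epsilon_J(\tilde Y)$.

6. For each leaf $(Z_i,Y_i)$, of size $r_i$, compute $S_i:=(e_1\,|\,Y_ie_1\,|\cdots|\,Y_i^{r_i-1}e_1)$ and $\varphi_i:=\chi_{Y_i}$.

7. $V:=p^{s_0}(Z_1S_1\,|\cdots|\,Z_tS_t)$. Read the $\lambda_i$ off $V^{-1}M_0V$.

8. Reduce all data modulo $p^{7s_0}$, and write $V\equiv UR$ with $U$ invertible and $R$ upper triangular.

9. Check the result. Return it if it is correct, and restart otherwise.
\end{algo}

\begin{lem}\label{lem:node}
Suppose that $c\ge Cs$. With probability at least $1-O(r^22^{-\tau})$, Steps 2--5 produce valid nodes whose subspaces form a direct sum decomposition of $W$, with parameters $s+\tau+2$ and $c-O(s)$. The expected cost is $\softO(nr^{\omega-1}c\log p+r^2\log^2p)$.
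\end{lem}

\begin{proof}
We use Theorem \ref{thm:frob} with accuracy $c+s$ and $\eta=2^{-\tau}$. By Lemma \ref{lem:perturb}, $\tilde Y$ is $s$-separated, and its eigenvalues $\theta_j$ carry the label of $Y$. So Theorem \ref{thm:split} applies to $G$. We take $\Pi=\softO(rc)$, large enough for Theorem \ref{thm:frob}(ii). The polynomials $\epsilon_J$ and $g_J$, reduced modulo $G$, are integral at the $\theta_j$. Hence their coefficients have valuation at least $-rs$, and their values at $\tilde Y$ have valuation at least $-s$. So Theorem \ref{thm:frob}(ii) applies, after the substitution $X\mapsto X/p^s$.

The term added in Step 3 preserves the label. For $\theta_i\ne\theta_j$ in $J$, at most one value of $u$ gives $v(g_J(\theta_i)-g_J(\theta_j))\ge s+\tau+2$, because $v(\theta_i-\theta_j)\le s$. With the stated probability this happens for no pair.

Match the eigenvalues of $Y$ and $\tilde Y$ as in Lemma \ref{lem:perturb}, and put
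\[
E_J=\sum_{\theta_j\in J}P_j(Y),\qquad Y_J=\sum_{\theta_j\in J}g_J(\theta_j)P_j(Y).
\]
These matrices are defined over $\Qp$, by Galois equivariance. Step 4 computes them modulo $p^{c-3s}$.

It remains to restrict them. The projector $E_J$ has $|J|$ nonzero elementary divisors. They have valuation at most $0$, because $E_J$ fixes $\operatorname{im}E_J\cap\Zp^r$. Compute a Smith decomposition $U_1\Sigma U_2$ of the approximation of $E_J$. The first $|J|$ columns of $U_1$ are then integral combinations of the columns of this approximation. The same combinations of the columns of $E_J$ form a matrix $Z'$, congruent modulo $p^{c-3s}$ to those columns of $U_1$. So $Z'$ is a basis of $\operatorname{im}E_J\cap\Zp^r$. The first $|J|$ rows of $U_1^{-1}$ approximate an integral left inverse $L$ of $Z'$. The child is $(ZZ',LY_JZ')$, and it is known modulo $p^{c-O(s)}$.

The product $ZZ'$ costs $\softO(nr^{\omega-1}c\log p)$. The other costs are given by Theorems \ref{thm:frob} and \ref{thm:split}.
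\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The tree.} Along each edge, either the size is at least halved or the label improves. So the depth is $O(\log^3n)$, and $s=N+O(\log^4n)$ at every node. An initial precision $c=\softO(N)$ therefore leaves $c\ge Cs\log n$ at the leaves. The sizes of the nodes at a given depth sum to at most $n$. By Proposition \ref{prop:smooth} and Lemma \ref{lem:node}, the tree is built correctly with probability at least $9/10$, within the announced expected cost.

\emph{The leaves.} Let $(Z_i,Y_i)$ be a leaf, with final label $(\nu,e)$. Its characteristic polynomial $\varphi_i$ has degree $e\deg\nu$ and its roots lie in $\Omega$. Hence $w(\varphi_i-\nu^e)=1$, and $\varphi_i$ is a key polynomial. So $L_i=\Qp[Y_i]$ is a field with ring of integers $\Zp[Y_i]$.

An element $g\in L_i$ of valuation $v_{L_i}(g)$, normalized by $v_{L_i}(p)=1$, is a matrix of valuation at least $v_{L_i}(g)-s_0$. In particular $v(S_i)\ge-s_0$. Any primitive $x\in\Zp^{r_i}$ can be written $ge_1$ with $g\in L_i$. As $e_1=g^{-1}x$ is primitive, we get $v_{L_i}(g)\ge-s_0$, that is, $p^{s_0}g\in\Zp[Y_i]$. Hence $v(S_i^{-1})\ge-s_0$.

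We compute $S_i$ by repeated squaring \cite{KG85}, losing $O(s\log n)$ digits, and we read $\varphi_i$ off $S_i^{-1}Y_i^{r_i}e_1$. We have $S_i^{-1}Y_iS_i=C_{\varphi_i}$. The restriction of $M_0$ commutes with $Y_i$ and has integral eigenvalues, so it equals $\lambda_i(Y_i)$ for some $\lambda_i\in\Zp[X]$ of degree less than $r_i$. Therefore $M_0V=VD$, and the first column of the $i$-th block of $D$ lists the coefficients of $\lambda_i$.

The block rows of $(Z_1|\cdots|Z_t)^{-1}$ are products of an integral left inverse of $Z_i$ by a sum of spectral projectors of $M_0$. So they have valuation at least $-s_0$. It follows that $V$ is integral and that $v(V^{-1})\ge-3s_0$.

\emph{Truncation.} After Step 8, let $V$ denote the exact product $UR$, and let $D$ be built from the truncated $\varphi_i$ and $\lambda_i$. The $\varphi_i$ are still key polynomials, and
\begin{equation}\label{eq:check}
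v(R^{-1})\ge-3s_0,\qquad M_0V\equiv VD\pmod{p^{7s_0}}.
\end{equation}
Hence $M'=VDV^{-1}$ is congruent to $M_0$ modulo $p^{4s_0}$, and so to $M$ modulo $p^N$. By Lemma \ref{lem:perturb}, $M'$ has distinct eigenvalues. So each $\lambda_i$ generates $\Qp[X]/\varphi_i$.

\emph{Certification.} In Step 9 we check that each $\varphi_i$ is a key polynomial for its label, that $U$ is invertible modulo $p$, and that \eqref{eq:check} holds. We also check that $1,\lambda_i,\dots,\lambda_i^{r_i-1}$ are linearly independent modulo $\varphi_i$. The product of the determinants that express this is an integer with $n^{O(1)}N\log p$ bits. If it is nonzero, it remains nonzero, with probability at least $9/10$, modulo a random prime with $O(\log(nN\log p))$ bits. We perform the test modulo such a prime.

These checks fit within the announced cost, and they imply all the assertions of the theorem, whatever the earlier random choices were. We abort any attempt that exceeds a large constant multiple of the announced cost. By Markov's inequality, each attempt still succeeds with probability at least $1/2$.
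\end{proof}

\subsection{On the characteristic polynomial}

The optimal precision of $\chi_M$ studied in \cite{CRV17} can be much higher than $N$, but it never exceeds $nN$. Indeed, consider the coefficient of $X^{n-k}$. Its mixed difference in the first $k$ diagonal entries, with step $p^N$, equals $\pm p^{kN}$. So this coefficient is not determined modulo $p^{kN+1}$. Theorem \ref{thm:frob}(i), with $c=N$, now gives the following.

\begin{cor}
Let $M\in M_n(\Zp)$ be known at precision $O(p^N)$. In $\softO(n^\omega N\log p)$ bit operations, and with probability at least $1-2^{-N}/n$, one can compute $\chi_{\tilde M}\bmod p^{nN}$ for some $\tilde M\equiv M\pmod{p^N}$. In particular, every digit of every coefficient of $\chi_M$ that is determined by the input is computed correctly.
\end{cor}

\subsection{On eigenvalues and eigenvectors}

\begin{cor}
Within the cost of Theorem \ref{thm:main}, one can also compute, to precision $O(p^{7s_0})$, nonzero vectors $x_i\in(\Zp[X]/\varphi_i)^n$ with $M'x_i=\lambda_ix_i$. The conjugates of the $x_i$ form a basis of eigenvectors of $M'$.
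\end{cor}

\begin{proof}
Let $\xi$ be the class of $X$ in $L_i$. The coefficients of the polynomial $\varphi_i(T)/(T-\xi)\in L_i[T]$ form an eigenvector of $C_{\varphi_i}$ with eigenvalue $\xi$, and its conjugates form a basis. Multiply this vector by the $i$-th block of columns of $V$. This is the product of an $n\times r_i$ matrix by an $r_i\times r_i$ matrix, so the total cost is $\softO(n^\omega N\log p)$.
\end{proof}

Since $M'$ belongs to the input ball, the computed eigenvalues are automatically correct to the optimal precision of \cite[\S5.2]{CRV17}, whenever the hypotheses made there hold. Independently of those hypotheses, if some lift of $M$ is $s$-separated and $N>3s$, then Lemma \ref{lem:perturb} shows that the eigenvalues are correct modulo $p^{N-s}$ and the spectral projectors modulo $p^{N-3s}$.

\begin{rem}
We have treated only flat precision and the field $\Qp$. The bound on the different used in Proposition \ref{prop:walk} fails in equal characteristic, so the proof does not cover $\F_q(\!(t)\!)$. We have not tried to reduce the logarithmic factors, and the algorithm has not been implemented.
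\end{rem}

\end{document}
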